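\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qn}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ipc}{\overline{I(p)}^{\,c}}
\newcommand{\Ifc}{\overline{I(f)}^{\,c}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Quasiregular wandering domains from Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicks's theorem that a planar quasiregular mapping of polynomial type, with degree greater than its dilatation, can have wandering domains. The example is a Chebyshev polynomial composed with an explicit quasiconformal map, and one closed formula gives every orbit needed in the proof. All degrees $d\ge2$ occur. A further composition recovers Nicks's result on bounded wandering for mappings with an essential singularity at infinity.
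\end{abstract}

\maketitle

\section{Introduction}

A quasiregular mapping $p$ of polynomial type shares many dynamical features with a polynomial, provided that its degree is larger than its dilatation $K(p)$. (The terminology is collected in Section~\ref{sec:defs}.) Since polynomials have no wandering domains, by Sullivan's theorem~\cite{Sullivan}, Rempe raised the following question; see~\cite{Nicks}.

\begin{qn}
Is there a quasiregular mapping $p$ of the plane, of polynomial type and with $\deg p>K(p)$, that has a wandering Fatou component?
\end{qn}

Nicks~\cite{Nicks} showed that there is. His wandering domains are components of the Fatou set $F(p)$, and also of the exterior $\Ipc$ of the escaping set. In addition, the Julia set $J(p)$ of his mapping differs from $\partial I(p)$. This note gives a simpler proof of these facts. The degree in \cite{Nicks} is a large odd integer, whereas here it can be prescribed.

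\begin{thm}\label{thm:poly}
For each integer $d\ge2$ there exist a quasiregular mapping $p:\C\to\C$ of polynomial type, with $K(p)<d=\deg p$, and pairwise disjoint domains $W_0,W_1,\ldots$ with bounded union, such that
\begin{enumerate}
\item[(i)] $p(W_k)=W_{k+1}$, and $p^n\to1$ uniformly on each $W_k$;
\item[(ii)] each $W_k$ is a wandering component of both $F(p)$ and $\Ipc$;
\item[(iii)] $J(p)\ne\partial I(p)$.
\end{enumerate}
\end{thm}

We keep the local picture of \cite{Nicks}: a chain of diamonds is contracted towards a fixed point, while points on either side are pushed away. Nicks realises this picture by a quasiconformal map and then raises the degree by interpolating with a polynomial. That step changes the orbits which leave the unit disc, so their escape has to be proved afresh. The proof uses the openness of $I(p)$, due to Fletcher and Nicks~\cite{FN}, together with two auxiliary regions of escaping points and a first-exit estimate.

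We place the diamonds instead in the coordinate $w$, where $z=\cos w$. In this coordinate one obtains degree $d$ just by stretching a vertical strip to $d$ times its width. The stretching can be confined to a part of the strip that the relevant orbits never visit, even on their way to infinity. These orbits are then given for all time by formula \eqref{orbit} below, and the theorem can be read off from it. Neither interpolation nor any result of iteration theory is needed. The passage through the cosine is the classical construction of the Chebyshev polynomials; Mayer~\cite{Mayer} has used analogues of it to build uniformly quasiregular mappings.

In the last section we deduce the other result of \cite{Nicks}.

\begin{thm}\label{thm:trans}
There is a quasiregular mapping $f:\C\to\C$, with an essential singularity at infinity, such that \textup{(i)} and \textup{(ii)} hold with $f$ in place of $p$. In particular, $\bigcup_n f^n(W_0)$ is bounded.
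\end{thm}

\section{Definitions}\label{sec:defs}

A continuous map $f$ from an open subset of $\C$ to $\C$ is \emph{$K$-quasiregular} if it lies in $W^1_{2,\mathrm{loc}}$ and $|Df|^2\le K\det Df$ almost everywhere, where $|\cdot|$ is the operator norm. The smallest such $K\ge1$ is the \emph{dilatation} $K(f)$. If $f$ is also injective, it is \emph{$K$-quasiconformal}. For a real $2\times2$ matrix $A$ with positive determinant, the dilatation $\kappa=|A|^2/\det A$ is the ratio of the singular values, and so
\begin{equation}\label{kappa}
\kappa+\frac1\kappa=\frac{1}{\det A}\sum_{i,j}A_{ij}^2 .
\end{equation}

We use two textbook facts. A composition of quasiregular maps is quasiregular, and $K(f_1\circ f_2)\le K(f_1)K(f_2)$. Also, lines are removable: a homeomorphism of $\C$ that is $K$-quasiconformal off a straight line is $K$-quasiconformal on $\C$ \cite[Theorem~35.1]{Vaisala}.

Let $f:\C\to\C$ be quasiregular and non-constant. It has \emph{polynomial type} if $f(z)\to\infty$ as $z\to\infty$, and an \emph{essential singularity at infinity} if not. Its \emph{degree} is the supremum of the number of pre-images of a point. The \emph{escaping set} is $I(f)=\{z:f^n(z)\to\infty\}$, and $\Ifc=\C\setminus\overline{I(f)}$. The \emph{Fatou set} $F(f)$ consists of the points near which $\{f^n\}$ is normal with respect to the spherical metric. A component of $F(f)$, or of $\Ifc$, is \emph{wandering} if its forward images lie in pairwise distinct components of that set. For $p$ of polynomial type we use, as in \cite{Nicks}, the \emph{Julia set} of Sun and Yang: $z\in J(p)$ if $\bigcup_n p^n(U)$ omits at most one point of $\C$ for every neighbourhood $U$ of $z$. See \cite{Berg} for background.

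\section{The main construction}

Fix an integer $d\ge2$, and put $\lambda=\frac45$ and $\mu=\frac65$.

\subsection{A piecewise affine map of a strip}

Let $S=\{w:0\le\Real w\le\pi\}$. For $k\ge0$, let $t_k=\lambda^k/2$ and let $Q_k$ be the open square with diagonal $(t_{k+1},t_k)$. These diamonds are pairwise disjoint, and $Q_{k+1}=\lambda Q_k$. Their union is $\{x+iy:|y|<a(x)\}$, where
\[ a(x)=\operatorname{dist}\Bigl(x,\ \mathbb{R}\setminus\bigcup_{k\ge0}(t_{k+1},t_k)\Bigr). \]
Note that $a(\lambda x)=\lambda a(x)$ for $0\le x\le\frac12$, and that $a(x)=0$ for $x\ge\frac12$.

Given $w=x+iy\in S$, we split the imaginary part as
\[ y=u+v, \qquad\text{where $u$ is the point of $[-a(x),a(x)]$ nearest to $y$,} \]
and we define
\[ G(w)=\phi(x)+i(\lambda u+\mu v). \]
Here $\phi(x)=\lambda x$ on $[0,\frac12]$, and $\phi$ is affine on $[\frac12,\pi]$ with $\phi(\pi)=d\pi$. Since $\pi>3$, the slope $s=(d\pi-\frac25)/(\pi-\frac12)$ of the second piece satisfies $d<s<\mu d$.

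\begin{lem}\label{lem:G}
The map $G$ is a homeomorphism of $S$ onto $dS$ with $G(\overline w)=\overline{G(w)}$. In the interior of $S$ it is $K$-quasiconformal for some $K<d$. If $0\le x\le\frac12$, then
\begin{equation}\label{Gn}
G^n(w)=\lambda^n(x+iu)+i\mu^nv, \qquad n\ge0.
\end{equation}
\end{lem}

\begin{proof}
The function $\phi$ is an increasing homeomorphism of $[0,\pi]$ onto $[0,d\pi]$. For fixed $x$, the function $y\mapsto\lambda u+\mu v$ is odd and piecewise affine, with slopes $\lambda$ or $\mu$. Moreover, $G$ is Lipschitz, because $u=\max\{-a(x),\min\{y,a(x)\}\}$ is. Thus $G:S\to dS$ is a proper continuous bijection that commutes with conjugation, which gives the first assertion.

Almost everywhere, $DG$ equals
\[ \frac45\begin{pmatrix}1&0\\0&1\end{pmatrix}, \qquad
\frac25\begin{pmatrix}2&0\\ \pm1&3\end{pmatrix} \qquad\text{or}\qquad
\begin{pmatrix}s&0\\0&\mu\end{pmatrix}, \]
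according as $w$ lies in a diamond, above or below a diamond, or in the region $x>\frac12$. The first matrix is conformal. The second has $\kappa+1/\kappa=\frac73<\frac52$ by \eqref{kappa}, so $\kappa<2\le d$. The third has dilatation $s/\mu<d$. This gives the second assertion.

Finally, let $0\le x\le\frac12$. The point of $[-a(\lambda x),a(\lambda x)]=\lambda[-a(x),a(x)]$ nearest to $\lambda u+\mu v$ is $\lambda u$. Indeed, $\lambda u$ lies in this interval, and is its upper endpoint if $v>0$ and its lower endpoint if $v<0$. Hence $G$ acts by $(x,u,v)\mapsto(\lambda x,\lambda u,\mu v)$, and \eqref{Gn} follows.
\end{proof}

\subsection{A polynomial type map of degree $d$ with wandering domains}\label{sec:p}

The cosine is a proper map of $S$ onto $\C$, and hence a quotient map. It sends the interior of $S$ conformally onto $\C\setminus\{t\in\mathbb{R}:|t|\ge1\}$, and the only points that it identifies are conjugate points of $\partial S$. By Lemma~\ref{lem:G}, the self-homeomorphism $G/d$ of $S$ and its inverse respect these identifications. Therefore
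\[ h(\cos w)=\cos\bigl(G(w)/d\bigr), \qquad w\in S, \]
defines a homeomorphism $h$ of $\C$. It is $K$-quasiconformal off the real line, where it is conformally conjugate to $G/d$, and so it is $K$-quasiconformal on $\C$.

Let $T_d$ be the Chebyshev polynomial of degree $d$, so that $T_d(\cos w)=\cos dw$, and put
\[ p=T_d\circ h. \]
Then $p$ is quasiregular of polynomial type, and $K(p)\le K<d=\deg p$. Since $p(\cos w)=\cos G(w)$ on $S$, formula \eqref{Gn} gives
\begin{equation}\label{orbit}
p^n(\cos w)=\cos\bigl(\lambda^n(x+iu)+i\mu^nv\bigr), \qquad 0\le x\le\tfrac12, \quad n\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $W_k=\cos Q_k$. Each $\overline{Q_k}$ lies in the interior of $S$, so the $W_k$ are pairwise disjoint domains with $\partial W_k=\cos(\partial Q_k)$. Their union is bounded. As $v=0$ on $\overline{Q_k}$, we see from \eqref{orbit} that $p(W_k)=W_{k+1}$ and that $p^n\to1$ uniformly on $\overline{W_k}$. This proves (i), and shows that $W_k$ is contained in both $F(p)$ and $\Ipc$.

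On the other hand, if $0\le x\le\frac12$ and $v\ne0$, then $\cos w\in I(p)$, by \eqref{orbit} and the inequality $|\cos\zeta|\ge|\sinh(\Imag\zeta)|$. Every point of $\partial Q_k$ can be approached vertically by such $w$. So every point of $\partial W_k$ is a limit of escaping points, while its own orbit tends to $1$. It therefore belongs to neither $F(p)$ nor $\Ipc$. Hence $W_k$ is a component of both sets, and it is wandering by (i). This proves (ii).

The open set $V=\{\cos w:0<\Real w<\frac12\}$ satisfies $p(V)\subseteq V$, by \eqref{orbit}. It lies in the right half-plane, because $\Real\cos(x+iy)=\cos x\cosh y$. Hence $V$ does not meet $J(p)$. But $\partial W_1\subseteq V\cap\partial I(p)$, which proves (iii).
\end{proof}

\begin{rem}
As in \cite{Nicks}, the fixed point at infinity is superattracting. Indeed, $|\Imag G(w)|\ge\mu|\Imag w|-1$ on $S$, so there is $c>0$ such that $|p(z)|\ge c|z|^{6/5}$ for all large $|z|$.
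\end{rem}

\section{Bounded wandering with an essential singularity}

The proof of (i) and (ii) used only orbits that stay in the right half-plane, so we are free to alter $p$ in the left half-plane. We do this with the interpolation device of \cite[\S6]{BFLM}, which is also used in \cite[\S4]{Nicks}. Like Nicks and Sixsmith \cite[\S3]{NS}, we apply it by composing with a map that is the identity on a half-plane.

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $\chi(x)=\min\{1,\max\{0,-x\}\}$, and define
\[ g(z)=z+\tfrac1{12}\,\chi(\Real z)\,e^{-z}, \qquad f=p\circ g. \]
The map $g$ is locally Lipschitz, and it is analytic off the strip $-1\le\Real z\le0$. Inside this strip we have $|Dg-\mathrm{Id}|\le 2e/12<\frac12$, so that $|Dg|\le\frac32$ and $\det Dg\ge\frac14$. Thus $g$ is quasiregular, and hence so is $f$.

Throughout the plane, $g$ differs by at most $e/12$ from the transcendental entire function $z+e^{-z}/12$. By the Casorati--Weierstrass theorem, $g$ is therefore bounded along some sequence tending to infinity. The same is then true of $f$, which consequently has an essential singularity at infinity.

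Since $f=p$ on the right half-plane, which contains all the orbits in \eqref{orbit}, that formula also holds for $f$. The proof of (i) and (ii) in Section~\ref{sec:p} now applies without change.
\end{proof}

\begin{rem}
When \cite{Nicks} appeared, it was not known whether a transcendental entire function could have a wandering domain with bounded orbit. Two recent preprints \cite{DPU, PRW} show that it cannot.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Berg} W.~Bergweiler, \emph{Iteration of quasiregular mappings}, Comput. Methods Funct. Theory \textbf{10} (2010), 455--481.

\bibitem{BFLM} W.~Bergweiler, A.~Fletcher, J.~Langley and J.~Meyer, \emph{The escaping set of a quasiregular mapping}, Proc. Amer. Math. Soc. \textbf{137} (2009), 641--651.

\bibitem{DPU} K.~Drach, L.~Pardo-Sim\'on and B.~U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, preprint (2026), arXiv:2609.30103.

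\bibitem{FN} A.~N.~Fletcher and D.~A.~Nicks, \emph{Quasiregular dynamics on the $n$-sphere}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 23--31.

\bibitem{Mayer} V.~Mayer, \emph{Quasiregular analogues of critically finite rational functions with parabolic orbifold}, J. Anal. Math. \textbf{75} (1998), 105--119.

\bibitem{Nicks} D.~A.~Nicks, \emph{Wandering domains in quasiregular dynamics}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1385--1392; arXiv:1101.1483.

\bibitem{NS} D.~A.~Nicks and D.~J.~Sixsmith, \emph{The bungee set in quasiregular dynamics}, arXiv:1803.01716.

\bibitem{PRW} N.~Prochorov, L.~Rempe and J.~Waterman, \emph{Absence of bounded-orbit wandering domains}, preprint (2026), arXiv:2609.28279.

\bibitem{Sullivan} D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. (2) \textbf{122} (1985), 401--418.

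\bibitem{Vaisala} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
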